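\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Cplx}{\mathbb{C}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\jp}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{The Character Formula for Pre-Spectral Triples\\ under Optimal Regularity}
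\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much regularity the Hochschild character theorem requires, for spectral triples and for pre-spectral triples, whose operator is only closed and symmetric. In dimension one it requires none. In dimension $p\geq2$ it holds for all Hochschild cycles and all normalised traces once a single commutator, which always lies in $\Lc_{2,\infty}$, is Hilbert--Schmidt, and no larger ideal suffices. We assume neither locality of the cycle, nor factorisation in the algebra, nor any comparison between $D^*D$ and $DD^*$. The proof rests on a resolvent formula for the Chern character which needs no regularity in any dimension.
\end{abstract}

\section{Introduction}

The Chern character of a $p$-dimensional spectral triple $(\Ac,H,D)$ is defined through the phase of $D$, and is hard to compute directly. Connes' Character Formula \cite[IV.2.$\gamma$]{Connes} evaluates it on a Hochschild cycle $c=\sum a_0\otimes\cdots\otimes a_p$ by a singular trace $\varphi$:
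\begin{equation}\label{formula}
\varphi\big(\Omega(c)(1+D^*D)^{-p/2}\big)=\Ch(c),\qquad \Omega(c)=\sum\gamma a_0[D,a_1]\cdots[D,a_p].
\end{equation}
The existing proofs assume that $a$ and $[D,a]$ can be commuted repeatedly with $|D|$. For unital algebras see \cite[Section 10.4]{GVF} and \cite{BF}. Carey, Phillips, Rennie and Sukochev \cite{CPRS} work with $\max\{2,p-2\}$ such commutators, and leave open whether this many are necessary. The passage from Dixmier traces to all normalised traces on $\Lc_{1,\infty}$ was made in \cite{CRSZ}.

The nonunital case has required more. Sukochev and Zanin \cite{SZ} prove \eqref{formula} for smooth triples satisfying additional trace-norm estimates, and for cycles which are local, in the sense that a positive element of $\Ac$ acts as a left unit on every $a_0$. Carey and Rennie \cite{CR} avoid locality for smoothly summable triples by using residues of zeta functions. They reach Dixmier traces only under further conditions on the cycle.

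Building on work of Hilsum \cite{Hilsum}, Connes, Levitina, McDonald, Sukochev and Zanin \cite{CLMSZ} introduced pre-spectral triples, in which $D$ is closed and symmetric. Their main theorem \cite[Theorem 5.7]{CLMSZ} is \eqref{formula} for local cycles. Its hypotheses are that the triple is smooth, that all iterated commutators are summable, that every element of $\Ac$ is a product of two others, and that the resolvents of $D^*D$ and $DD^*$ agree locally modulo $\Lc_{p/4,\infty}$. This theorem is the starting point of the present paper.

\subsection{Motivation}
One might hope that \eqref{formula} holds whenever its two sides are defined. A simple example shows otherwise. With $\sigma_1,\sigma_2,\sigma_3$ the Pauli matrices, consider on the three-torus the elliptic operator
\begin{equation}\label{tilted}
D_\varepsilon=-i(\sigma_1\partial_1+\sigma_2\partial_2+\sigma_3\partial_3)-i\varepsilon\partial_3,\qquad -1<\varepsilon<1.
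\end{equation}
Its phase, and hence its Chern character, does not depend on $\varepsilon$. On the volume cycle, however, the left side of \eqref{formula} is $(1+\frac53\varepsilon^2+\cdots)\Ch(c)$ (Proposition \ref{weyl}). Thus some regularity is needed, and the error appears to be of second order in the failure of regularity. This raises three questions.
\begin{enumerate}
\item What survives of \eqref{formula} if no regularity is assumed?
\item Exactly how much regularity does \eqref{formula} need?
\item Are any of the additional hypotheses of the nonunital and non-self-adjoint theories necessary?
\end{enumerate}

We answer these for $p$-dimensional pre-spectral triples whose parity is that of $p$. (For the other parity $\Ch$ vanishes identically; see Proposition \ref{wrong parity}.) The answer to the first is Theorem \ref{resolvent theorem}, which recovers $\Ch(c)$ from the asymptotics of a product of $p$ resolvents. For the second, let $\Jc\subseteq\Lc_{2,\infty}$ be an ideal, and call the triple $\Jc$-regular if
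\begin{equation}\label{regularity intro}
(1+L)^{-p/4}[D,a]-[D,a](1+L')^{-p/4}\in\Jc,\qquad a\in\Ac,\quad L,L'\in\{D^*D,DD^*\}.
\end{equation}
For $\Jc=\Lc_{2,\infty}$ this is automatic. Theorems \ref{character theorem} and \ref{optimality} give the following.

\medskip\noindent
\emph{If $p=1$, then \eqref{formula} holds for every cycle and every normalised trace. If $p\geq2$ and $\varphi$ is a normalised trace, then \eqref{formula} holds for all $\Jc$-regular triples and all cycles if and only if $\varphi$ vanishes on $\Jc^2$. In particular it holds for all such triples and all $\varphi$ if and only if $\Jc\subseteq\Lc_2$.}
\medskip

The answer to the third question is therefore negative. Smoothness implies $\Lc_2$-regularity, and so does boundedness of $[(1+D^2)^{\varepsilon},[D,a]]$ for a single $\varepsilon>0$ when $D=D^*$. Hence our theorem contains \cite[Theorem 5.7]{CLMSZ} and the character formula of \cite{SZ}, and it also weakens the known hypotheses for unital spectral triples. We do not consider the semifinite setting of \cite{BF,CPRS,CR}, or the larger ideal $\mathcal M_{1,\infty}$ of \cite{CPRS,CRSZ}.

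Several ideas are borrowed. The cloning construction is from \cite{CLMSZ}. The homotopy in Section \ref{resolvent section} is a transgression in the spirit of Connes and Moscovici \cite{CM}, carried out for the Cayley transform in place of the heat kernel. Products of resolvents were used to represent the Chern character of smooth triples in \cite{Higson,CGRS,CR}. Computing eigenvalue sums by spectral cut-offs goes back to \cite{KLPS}; see also \cite{CRSZ}. The step which gives the optimal condition is Proposition \ref{quadratic}, where a cyclic symmetry cancels the first order error made in collecting the resolvents together.

\subsection{Plan of this paper}
Section \ref{traces section} lists the facts on traces that we use. Section \ref{triples section} recalls pre-spectral triples, derives the basic estimates and compares \eqref{regularity intro} with smoothness. The resolvent formula is proved in Section \ref{resolvent section}, and the Character Theorem in Section \ref{character section}. Section \ref{examples section} contains the examples which show optimality. The one-dimensional resolvent formula and two technical lemmas are deferred to the appendices.

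\section{Operators, ideals and traces}\label{traces section}

Hilbert spaces are separable. For a compact operator $A$, let $\mu(k,A)$ and $\lambda(k,A)$, $k\geq0$, be its singular values and its eigenvalues, listed with algebraic multiplicity in order of non-increasing modulus. Put
\[
s_n(A)=\sum_{k<n}\lambda(k,A).
\]
We write $\Lc_r$ for the Schatten ideals and $\|\cdot\|_r$ for their norms. The ideals $\Lc_{r,\infty}$ and $\Lc^0_{r,\infty}$ are defined by $\mu(k,A)=O(k^{-1/r})$ and $\mu(k,A)=o(k^{-1/r})$ respectively. With $\Lc_{2-}=\bigcup_{r<2}\Lc_r$, H\"older's inequality gives
\[
\Lc_{2,\infty}\cdot\Lc_{2,\infty}\subseteq\Lc_{1,\infty},\qquad \Lc_{2-}\cdot\Lc_{2,\infty}\subseteq\Lc_1.
\]
For an ideal $\Jc$ we let $\Jc^2=\{A:|A|^{1/2}\in\Jc\}$.

A trace on $\Lc_{1,\infty}$ is a unitarily invariant linear functional, not necessarily continuous. It is normalised if it takes the value $1$ on $\diag\{\frac1{k+1}\}_{k\geq0}$. Ideals and traces are transported between Hilbert spaces in the usual way, through singular values. Continuous traces, such as Dixmier traces, vanish on $\Lc^0_{1,\infty}$. We rely on the following theorem; see \cite[Section 3]{KLPS} and \cite[Section 5.7]{LSZ}.

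\begin{theorem}\label{trace facts}
If $A,B\in\Lc_{1,\infty}$, then $s_n(A+B)=s_n(A)+s_n(B)+O(1)$. All traces vanish on $A$ if and only if $s_n(A)=O(1)$.
\end{theorem}

We write $A\sim B$ if $s_n(A)-s_n(B)=O(1)$. This holds in particular if $A-B\in\Lc_1$. For bounded $A$ and $B$, the products $AB$ and $BA$ have the same nonzero eigenvalues. So $AB\sim BA$ if both are in $\Lc_{1,\infty}$, and $\Tr(AB)=\Tr(BA)$ if both are in $\Lc_1$. We call the passage from $AB$ to $BA$ a \emph{rotation}. Finally, if $z_k=O(1/k)$ then
\begin{equation}\label{diagonal}
s_n(\diag\, z)=\sum_{k<n}z_k+O(1),
\end{equation}
because the two sums differ by at most $2n$ terms, each of size $O(1/n)$.

\section{Pre-spectral triples and their regularity}\label{triples section}

\subsection{Definitions and the clone}
The notions in this subsection are taken from \cite{CLMSZ}. Throughout, $p\geq1$ is an integer.

\begin{definition}
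A pre-spectral triple $(\Ac,H,D)$ consists of a $*$-algebra $\Ac$ of bounded operators on $H$ and a closed symmetric operator $D$, such that for every $a\in\Ac$ we have $a\,\dom(D^*)\subseteq\dom(D)$, the commutator $[D^*,a]$ has a bounded extension $\partial a$, and $a(1+D^*D)^{-1/2}$ is compact. Put
\[
\Lambda_0=(1+D^*D)^{1/2},\qquad\Lambda_1=(1+DD^*)^{1/2}.
\]
The triple is $p$-dimensional if $a\Lambda_i^{-p}$ and $(\partial a)\Lambda_i^{-p}$ lie in $\Lc_{1,\infty}$ for all $a\in\Ac$ and $i=0,1$. It is even if it carries a grading $\gamma$ commuting with $\Ac$ and anticommuting with $D$. Otherwise it is odd, and we put $\gamma=1$.
\end{definition}

On $H\otimes\Cplx^2$ let
\[
D_2=\begin{pmatrix}0&D^*\\D&0\end{pmatrix},\qquad q=\frac12\begin{pmatrix}1&1\\1&1\end{pmatrix}.
\]
By \cite[Proposition 3.7]{CLMSZ}, $D_2$ is self-adjoint, $a\otimes q$ preserves its domain, and $[D_2,a\otimes q]=\partial a\otimes q$. The resulting spectral triple is called the clone. To deal with the kernel one doubles again. With $P$ the projection onto $\ker D_2$, define on $H\otimes\Cplx^4$
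\[
T=D_2\oplus(-D_2),\qquad F=\begin{pmatrix}\sgn D_2&P\\P&-\sgn D_2\end{pmatrix},\qquad\pi(x)=(x\otimes q)\oplus0.
\]
Let $\Gamma=(\gamma\otimes1)\oplus(-\gamma\otimes1)$ in the even case, and $\Gamma=1$ in the odd case. Then $F=F^*$, $F^2=1$ and $T=F|T|=|T|F$. In the even case $\Gamma$ anticommutes with $T$ and $F$. We split the spectral value $0$ of $T$ into two points $0^\pm$ according to the sign of $F$, so that $F=\sgn(T)$ counts as a function of $T$. Put $\jp t=(1+t^2)^{1/2}$ and $\Lambda=\jp T$. For bounded $x$, $y$ and $f$ we have
\begin{equation}\label{compression}
\pi(x)f(\Lambda)\pi(y)=\pi\big(\tfrac12x(f(\Lambda_0)+f(\Lambda_1))y\big).
\end{equation}

A Hochschild cycle is an element $c$ of the algebraic tensor power $\Ac^{\otimes(p+1)}$ with $bc=0$, where
\[
b(a_0\otimes\cdots\otimes a_p)=\sum_{j=0}^{p-1}(-1)^ja_0\otimes\cdots\otimes a_ja_{j+1}\otimes\cdots\otimes a_p+(-1)^pa_pa_0\otimes a_1\otimes\cdots\otimes a_{p-1}.
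\]
We write $c=a_0\otimes\cdots\otimes a_p$, \emph{with the finite sum over elementary tensors understood}, and set
\[
\Omega(c)=\gamma a_0\,\partial a_1\cdots\partial a_p,\qquad\Ch(c)=\tfrac12\Tr\big(\Gamma F[F,\pi(a_0)]\cdots[F,\pi(a_p)]\big).
\]
The trace exists by \eqref{F commutator} below. If $D=D^*$, the clone is the direct sum of $(\Ac,H,D)$ and a summand on which $\Ac$ acts by zero, so $\Ch$ is the usual Chern character.

From now on $(\Ac,H,D)$ is $p$-dimensional. In formulas on $H\otimes\Cplx^4$ we write $a$ and $\partial a$ for $\pi(a)$ and $\pi(\partial a)$. Constants implied by $\lesssim$ may depend on the triple, on the chosen elements and on fixed exponents. They never depend on the scales $R,L\geq1$ or on the summation limits.

\subsection{Spectral estimates}
Let $P_L=\chi_{[1,L]}(\Lambda)$ and $P_L^\perp=1-P_L$. Let $\Xc$ be the set of bounded operators $x$ such that
\[
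\|xP_L\|_r+\|P_Lx\|_r\lesssim L^{p/r}\qquad\text{for each }1<r\leq\infty.
\]
This is a $*$-algebra, and it is stable under multiplication by $\Gamma$. It contains every $a$ and $\partial a$, because for these operators and their adjoints $\mu(k,xP_L)\lesssim\min\{1,L^p/(k+1)\}$.

\begin{lemma}\label{spectral estimates}
Let $x,y\in\Xc$.
\begin{enumerate}[{\rm (i)}]
\item If $r>1$ and $sr>p$, then $\|x(1+\Lambda/R)^{-s}\|_r\lesssim R^{p/r}$.
\item We have $\|x\Lambda^{-p/2}P_L\|_{4/3}\lesssim L^{p/4}$ and $x\Lambda^{-p/2}\in\Lc_{2,\infty}$.
\item We have $s_n(x\Lambda^{-p}y)=\Tr(x\Lambda^{-p}P_{n^{1/p}}y)+O(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Decompose the spectrum of $\Lambda$ dyadically. This bounds the norm in (i) by a multiple of $\sum_{k\geq0}2^{-ks}(2^kR)^{p/r}$, and the norm in (ii) by a multiple of $\sum_{1\leq2^k\leq2L}2^{-kp/2}2^{3kp/4}$. It follows that
\[
\mu(k,x\Lambda^{-p/2})\lesssim L^{p/4}(k+1)^{-3/4}+L^{-p/2},
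\]
and the choice $L^p=k+1$ completes (ii).

In (iii) we may take $y=x^*$, by polarisation and Theorem \ref{trace facts}. Let $L^p=n$ and $A=x\Lambda^{-p}P_Lx^*$. The positive operators $A$ and $x\Lambda^{-p}x^*$ differ by $O(1/n)$ in norm, so their sums $s_n$ differ by $O(1)$. By (ii), $\mu(k,A)\lesssim n^{1/2}(k+1)^{-3/2}$, and hence $\Tr(A)-s_n(A)=O(1)$.
\end{proof}

Fix an even $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. For a bounded function $f$ which is $C^2$ away from the origin, put
\[
N_0(f)=\sup_{|t|\leq2}|f(t)|,\qquad N_k(f)=\max_{j\leq2}\ \sup_{2^{k-1}\leq|t|\leq2^{k+1}}|t^jf^{(j)}(t)|\quad(k\geq1).
\]

\begin{lemma}\label{commutators}
For $a\in\Ac$ and $r>1$ we have, uniformly in $f$,
\[
\|[f(T),a]\|_r\lesssim\sum_{k\geq0}2^{k(p/r-1)}N_k(f).
\]
\end{lemma}
\begin{proof}
Let $g\in C^2$ be supported in $[-4,4]$, and write $g(t)=\int\hat g(\tau)e^{i\tau t}d\tau$. Then $\int|\tau\hat g(\tau)|d\tau\lesssim\|g\|_{C^2}$, and in the weak sense
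\begin{equation}\label{duhamel}
[g(T/R),a]=\frac iR\int\tau\hat g(\tau)\int_0^1e^{iu\tau T/R}\,\partial a\,e^{i(1-u)\tau T/R}\,du\,d\tau.
\end{equation}
So after multiplication by $P_{5R}$ on either side, this commutator has $\Lc_r$-norm $\lesssim\|g\|_{C^2}R^{p/r-1}$. If $g$ is supported in $[-2,2]$, write $g=g\cdot\chi(\cdot/2)$. The Leibniz rule then gives the same bound for the commutator itself.

Apply this with $R=2^k$ to $f(t)(\chi(2^{-k}t)-\chi(2^{1-k}t))$ for $k\geq1$. For the remaining piece $f\chi$ use $a\in\Xc$. The pieces sum strongly to $f(T)$.
\end{proof}

Put $V_R=R^2(R^2+T^2)^{-1}$ and $W_R=V_R^{p/2}$. Applying the lemma with $N_k\lesssim1$, with $N_k\lesssim2^{-kp/2}$ and with $N_k\lesssim\min\{1,(R/2^k)^p\}$, we obtain
\begin{align}
&[F,a]\in\Lc_{p+1},\label{F commutator}\\
&[\Lambda^{-p/2},a]\in\Lc_{2-},\label{Lambda commutator}\\
&\|[W_R,a]\|_2\lesssim R^{(p-1)/2}.\label{W commutator}
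\end{align}
Lemma \ref{spectral estimates} also gives $\|xW_R\|_2\lesssim R^{p/2}$ for $x\in\Xc$.

We shall compute Hilbert--Schmidt norms by means of measures. Let $\mathsf E$ be the spectral measure of $T$. Left and right multiplication by $\mathsf E$ generate a spectral measure on the Hilbert space $\Lc_2$, living on pairs $(s,t)$. Put $\ell(s,t)=\min\{\jp s,\jp t\}$. The set $\{\ell\leq L\}$ corresponds to the projection $x\mapsto x-P_L^\perp xP_L^\perp$, and this formula also maps $\Xc$ into $\Lc_2$. So for $x,y\in\Xc$ the expression $\nu_{x,y}(ds,dt)=\Tr(\mathsf E(ds)x\mathsf E(dt)y)$ defines a complex measure on each of these sets, and
\begin{equation}\label{measures}
|\nu_{x,y}|(\ell\leq L)\lesssim L^p,\qquad\|[f(T),x]\|_2^2=\int|f(s)-f(t)|^2\,d\nu_{x,x^*}.
\end{equation}

\subsection{Regularity of pre-spectral triples}
For $a\in\Ac$ let
\[
C(a)=[\Lambda^{-p/2},\partial a].
\]
This operator is in $\Lc_{2,\infty}$ by Lemma \ref{spectral estimates}. Apart from a zero summand, it is the $2\times2$ matrix with entries $\frac12(\Lambda_i^{-p/2}\partial a-\partial a\,\Lambda_j^{-p/2})$. So the next definition agrees with \eqref{regularity intro}.

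\begin{definition}
Let $\Jc\subseteq\Lc_{2,\infty}$ be an ideal. The triple is $\Jc$-regular if $C(a)\in\Jc$ for all $a\in\Ac$.
\end{definition}

\begin{proposition}\label{smooth implies regular}
Each of the following conditions implies $\Lc_{2-}$-regularity.
\begin{enumerate}[{\rm (i)}]
\item For each $a$ there is $\varepsilon\in(0,1]$ such that $\partial a$ preserves $\dom(\Lambda^\varepsilon)$ and $[\Lambda^\varepsilon,\partial a]$ is bounded.
\item For each $a$, the operator $\partial a$ preserves $\bigcap_k\dom(T^k)$ and $[T^2,\partial a]\Lambda^{-1}$ is bounded.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $x=\partial a$. In case (i) let $A_R=(\Lambda/R)^\varepsilon$. In case (ii) let $A_R=(1+\Lambda^2/R^2)^{-1}$ and $\varepsilon=1$, and note that $[A_R,x]=-R^{-2}A_R[T^2,x]A_R$. In both cases $\|[A_R,x]\|_\infty\lesssim R^{-\varepsilon}$.

The function $f(t)=t^{-p/2}(\chi(t)-\chi(2t))$ lies in $C_c^\infty(0,\infty)$. So $f(\Lambda/R)=g(A_R)$ for a fixed $g\in C_c^\infty$, and the Fourier representation used in \eqref{duhamel} gives $\|[f(\Lambda/R),x]\|_\infty\lesssim R^{-\varepsilon}$. Since $x\in\Xc$, the $\Lc_{4/3}$-norm of this commutator is $\lesssim R^{3p/4}$. For $r>4/3$ its $\Lc_r$-norm is therefore $\lesssim R^{p/r-\varepsilon(1-4/(3r))}$. If $r<2$ is close to $2$, the exponent is less than $p/2$. Now sum over $k$ in $\Lambda^{-p/2}=\sum_{k\geq0}2^{-kp/2}f(\Lambda/2^k)$.
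\end{proof}

A pre-spectral triple which is smooth in the sense of \cite{CLMSZ} has a smooth clone \cite[Theorem 3.11]{CLMSZ}, and so satisfies (ii).

\begin{remark}
Suppose that for each $a$ there is $e\in\Ac$ with $(\partial a)e=\partial a$, as for the algebra $C_c^\infty$ of a domain. By \eqref{Lambda commutator}, $e(\Lambda_0^{-p/2}-\Lambda_1^{-p/2})\in\Lc_{2-}$. Using also the adjoint relation, we see that the four entries of $C(a)$ agree modulo $\Lc_{2-}$. For $\Jc\supseteq\Lc_{2-}$ it is then enough to check \eqref{regularity intro} with $L=L'=D^*D$. We do not know whether this single entry controls \eqref{formula} in general.
\end{remark}

\section{A resolvent formula for the Chern character}\label{resolvent section}

Let $Q_R=(R^2+T^2)^{-1}$. Integration by parts and the substitution $u=\tan(\theta/2)$ show that
\begin{equation}\label{beta}
\beta_p:=p\int_0^\infty\frac{u^{p-1}\,du}{(1+u^2)^p}=\frac{p+1}{2^p}\int_0^\pi\sin^{p+1}\theta\,d\theta.
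\end{equation}

\begin{theorem}\label{resolvent theorem}
Let $(\Ac,H,D)$ be a $p$-dimensional pre-spectral triple with the parity of $p$, and let $c$ be a Hochschild cycle. Then, as $R\to\infty$,
\[
R^p\,\Tr\big(\Gamma a_0\,Q_R\partial a_1\,Q_R\partial a_2\cdots Q_R\partial a_p\big)=\beta_p\Ch(c)+O(R^{-1/(p+1)}).
\]
\end{theorem}

By \eqref{compression}, the trace may equally be taken on $H$, with $\gamma$ in place of $\Gamma$ and the average of $(R^2+D^*D)^{-1}$ and $(R^2+DD^*)^{-1}$ in place of $Q_R$. The case $p=1$ is proved in Appendix \ref{appendix one}. In the rest of this section $p\geq2$.

We tensor once more with $\Cplx^2$, on which the Pauli matrices act and $\Ac$ acts trivially. For fixed $R$ and $0\leq s\leq1$, put
\[
X=\pi F-2\arctan(T/R),\qquad E_s=\cos(sX)\sigma_3+\sin(sX)\sigma_1,\qquad\kappa=\Gamma\sigma_3\sigma_1^p.
\]
Then $E_s^2=1$ and $E_0=\sigma_3$. The operator $\kappa$ commutes with $\Ac$. Since $\Gamma X=(-1)^{p+1}X\Gamma$, we also have $\kappa E_s=(-1)^pE_s\kappa$. We usually omit the index $s$, and denote $s$-derivatives by a dot.

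An operator-valued $k$-cochain is a $k$-linear map $\eta$ on $\Ac$. Cochains are multiplied by concatenating their arguments, and
\begin{align*}
(d\eta)(a_1,\dots,a_{k+1})={}&-a_1\eta(a_2,\dots,a_{k+1})-\sum_{j=1}^k(-1)^j\eta(\dots,a_ja_{j+1},\dots)\\
&+(-1)^k\eta(a_1,\dots,a_k)a_{k+1}
\end{align*}
defines a graded derivation with $d^2=0$. For an operator $Z$ we have $dZ(a)=[Z,a]$. For trace class cochains $\omega$ of degree $p$ and $\omega'$ of degree $p+1$ we write
\[
I(\omega)=\Tr(\kappa a_0\,\omega(a_1,\dots,a_p)),\qquad I'(\omega')=\Tr(\kappa\,\omega'(a_0,\dots,a_p)).
\]

The entries of $E_s-\sigma_3$ and of its $s$-derivatives are functions of $T$ with $N_k\leq C_R2^{-k}$. By Lemma \ref{commutators}, the map $s\mapsto[E_s,a]$ is smooth with values in $\Lc_r$ for every $r>p/2$. Hence
\[
\Phi(s)=I\big(E(dE)^p\big)
\]
is a smooth function, and $\Phi(0)=0$.

\begin{lemma}\label{transgression}
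We have $\displaystyle\dot\Phi=\frac12\sum_{j=0}^p(-1)^jI'\big(E(dE)^{j+1}\dot E(dE)^{p-j}\big)$.
\end{lemma}
\begin{proof}
For $0\leq j\leq p-1$ let $\eta_j=E(dE)^j\dot E(dE)^{p-1-j}$. Then
\[
d\eta_j=(dE)^{j+1}\dot E(dE)^{p-1-j}+(-1)^jE(dE)^jd\dot E(dE)^{p-1-j},
\]
and both terms are trace class. We claim that $I(d\eta_j)=0$.

If $p\geq3$, then $\eta_j$ is trace class, as $p-1>p/2$. The functional $\psi=\Tr(\kappa a_0\eta_j(a_1,\dots,a_{p-1}))$ then satisfies $I(d\eta_j)=-\psi(bc)=0$. If $p=2$, then $[E,a]\in\Lc_{3/2}$, while $aE\dot E$ and $\dot Ea$ lie in $\Lc_3$ by Lemma \ref{spectral estimates}(i). So $a\eta_0$ and $\eta_1a$ are trace class. The same argument applies, with $\psi=\Tr(\kappa\eta_1(a_1)a_0)$ when $j=1$. This proves the claim.

Differentiating $\Phi$ and using the claim to eliminate $d\dot E$, we get
\[
\dot\Phi=\sum_{j=0}^p(-1)^jI(\omega_j),\qquad\omega_j=(dE)^j\dot E(dE)^{p-j}.
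\]
Since $E^2=1$, both $\dot E$ and $[E,a]$ anticommute with $E$. Hence the trace class operator $Z=\omega_j(a_1,\dots,a_p)\kappa$ anticommutes with $E$, and
\[
\Tr(a_0Z)=\tfrac12\Tr((a_0-Ea_0E)Z)=\tfrac12\Tr(E[E,a_0]Z).
\]
That is, $I(\omega_j)=\frac12I'(E\,dE\,\omega_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{resolvent theorem} for $p\geq2$]
We compute $\Phi(1)$ in two ways.

First let $E^0=\cos(\pi s)\sigma_3+\sin(\pi s)F\sigma_1$. The entries of $E-E^0$ and $\dot E-\dot E^0$ have the form $h(T/R)$, where $|t^jh^{(j)}(t)|\lesssim\min\{1,|t|\}$ for $j\leq2$, uniformly in $s$. For every such $h$, Lemma \ref{commutators} gives
\[
\|[h(T/R),a]\|_{p+1}\lesssim\sum_{k\geq0}2^{-k/(p+1)}\min\{1,2^k/R\}\lesssim R^{-1/(p+1)}.
\]
The function $h\cdot\sgn$ is of the same kind. So the Leibniz rule gives the same bound for $h(T/R)[F,a]$ and for $[F,a]h(T/R)$.

In Lemma \ref{transgression}, replace each $dE$ by $dE^0=\sin(\pi s)\,dF\,\sigma_1$. Then replace $E$ and $\dot E$, each of which is adjacent to a factor $dE^0$, by $E^0$ and $\dot E^0$. By H\"older's inequality and \eqref{F commutator}, the error is $O(R^{-1/(p+1)})$. Now $dE^0$ anticommutes with $\sigma_3$ and with $F\sigma_1$, and hence with $\dot E^0$. Also $E^0\dot E^0=\pi F\sigma_3\sigma_1$. Therefore
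\[
\kappa E^0(dE^0)^{j+1}\dot E^0(dE^0)^{p-j}=(-1)^{j+1+p}\,\pi\sin^{p+1}(\pi s)\,\Gamma F(dF)^{p+1}\otimes1_{\Cplx^2}.
\]
The trace of $\Gamma F(dF)^{p+1}\otimes1_{\Cplx^2}$ on $c$ is $4\Ch(c)$. Integrating over $s$ and using \eqref{beta}, we find
\begin{equation}\label{first evaluation}
\Phi(1)=(-2)^{p+1}\beta_p\Ch(c)+O(R^{-1/(p+1)}).
\end{equation}

Next let $M=T\sigma_1-R\sigma_3$ and $Q=Q_R=M^{-2}$. We have $\cos X=1-2R^2Q$ and $\sin X=2RTQ$, so that $E_1=\sigma_3+2RM^{-1}$. Together with $M\sigma_3+\sigma_3M=-2R$, this gives
\[
[E_1,a]=-2RM^{-1}(\partial a)\sigma_1M^{-1},\qquad E_1M^{-1}=-M^{-1}\sigma_3.
\]
Put $N=\partial a_1Q\partial a_2\cdots Q\partial a_p$. A rotation and the relation $M^{-1}\kappa=(-1)^p\kappa M^{-1}$ yield
\begin{align*}
\Phi(1)&=-(-2R)^p\,\Tr(\kappa a_0M^{-1}\sigma_3N\sigma_1^pM^{-1})\\
&=-(2R)^p\,\Tr(\kappa M^{-1}a_0M^{-1}\sigma_3N\sigma_1^p).
\end{align*}
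Here $M^{-1}a_0M^{-1}=a_0Q-M^{-1}(\partial a_0)\sigma_1Q$. By Lemma \ref{spectral estimates}(i), $\|QN\|_1\leq\prod_j\|Q\partial a_j\|_p\lesssim R^{-p}$. This justifies the rotation. As $\|M^{-1}\|_\infty\leq R^{-1}$, it also shows that
\[
\Phi(1)=(-2)^{p+1}R^p\,\Tr(\Gamma a_0QN)+O(R^{-1}).
\]
Comparison with \eqref{first evaluation} completes the proof.
\end{proof}

\section{The Character Theorem for pre-spectral triples}\label{character section}

Our first lemma expresses the left side of \eqref{formula} in terms of the clone. It takes the place of the resolvent comparison assumed in \cite[Hypothesis 5.1]{CLMSZ}.

\begin{lemma}\label{to the clone}
For $i=0,1$ we have $\Omega(c)\Lambda_i^{-p}\sim\Gamma a_0\Lambda^{-p}\partial a_1\cdots\partial a_p$.
\end{lemma}
\begin{proof}
We work on $H$, with $x=\gamma a_0$ and $y=\partial a_1\cdots\partial a_p$. Taking matrix entries in Lemma \ref{spectral estimates}(ii), we see that the product of $x$ or $y$ with $\Lambda_j^{-p/2}$, on either side, is in $\Lc_{2,\infty}$. Taking matrix entries in \eqref{Lambda commutator}, we see that $\Lambda_i^{-p/2}x-x\Lambda_j^{-p/2}\in\Lc_{2-}$ for all $i,j$. Alternating rotations with trace class perturbations, we get
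\[
xy\Lambda_i^{-p}\sim\Lambda_i^{-p/2}xy\Lambda_i^{-p/2}\sim x\Lambda_j^{-p/2}y\Lambda_i^{-p/2}\sim\Lambda_i^{-p/2}x\Lambda_j^{-p/2}y\sim x\Lambda_j^{-p}y.
\]
Average over $j$ and use \eqref{compression}.
\end{proof}

It remains to collect the $p$ resolvents of Theorem \ref{resolvent theorem} into one. This relies on the following cyclic symmetry. Let $\epsilon=-1$ for an even triple and $\epsilon=1$ for an odd one.

\begin{lemma}\label{cyclic symmetry}
Let $\tau$ be $\Tr$ or a trace on $\Lc_{1,\infty}$. Let $Y$ be a bounded function of $\Lambda$ such that $xYy$ is in the domain of $\tau$ for all $x,y\in\Xc$. For a Hochschild cycle $c$ put
\[
J_j=\tau(\Gamma a_0\,\partial a_1\cdots\partial a_{j-1}\,Y\,\partial a_j\cdots\partial a_p),\qquad1\leq j\leq p.
\]
Then for $j<p$,
\[
J_{j+1}+(-1)^p\epsilon J_j=\pm\tau(\Gamma\,\partial a_0\cdots\partial a_{j-1}\,[Y,a_j]\,\partial a_{j+1}\cdots\partial a_p).
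\]
\end{lemma}
\begin{proof}
Let $\eta(a_1,\dots,a_{p-1})=\partial a_1\cdots\partial a_{j-1}Y\partial a_j\cdots\partial a_{p-1}$ and $\psi=\tau(\Gamma\,\partial a_0\,\eta(a_1,\dots,a_{p-1}))$. Expanding $\partial(a_0a_1)$ and $\partial(a_pa_0)$ in the identity $\psi(bc)=0$ gives
\[
J_{j+1}+(-1)^p\tau(\Gamma\,\partial a_p\,a_0\,\eta(a_1,\dots,a_{p-1}))=\tau(\Gamma\,\partial a_0\,d\eta(a_1,\dots,a_p)).
\]
The second trace on the left is $\epsilon J_j$. As $d\partial=0$, the differential of $\eta$ falls on $Y$ alone.
\end{proof}

We also need two estimates, whose proofs are in Appendix \ref{appendix two}.

\begin{lemma}\label{moving weights}
Let $W=W_R$ and $y_1,\dots,y_k\in\Xc$, and let $\theta_0,\dots,\theta_k\geq0$ have sum $1$. Then
\[
\|W^{\theta_0}y_1W^{\theta_1}\cdots y_kW^{\theta_k}-y_1\cdots y_kW\|_2\lesssim\max_j\|[W,y_j]\|_2.
\]
\end{lemma}

\begin{lemma}\label{interval estimate}
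For $a\in\Ac$ and integers $1\leq m<n$,
\[
\int_{m^{1/p}}^{n^{1/p}}R^{-p}\|[W_R,\partial a]\|_2^2\,\frac{dR}R\lesssim1+\sum_{k=m}^{n-1}\mu(k,C(a))^2.
\]
\end{lemma}

\begin{proposition}\label{quadratic}
Under the assumptions of Theorem \ref{resolvent theorem},
\[
\big|R^{-p}\Tr(\Gamma a_0W_R^2\,\partial a_1\cdots\partial a_p)-\beta_p\Ch(c)\big|\lesssim R^{-1/(p+1)}+R^{-p}\sum_{j=1}^p\|[W_R,\partial a_j]\|_2^2.
\]
If $p=1$, the last term may be omitted.
\end{proposition}
\begin{proof}
For $p=1$ this is Theorem \ref{resolvent theorem}, so let $p\geq2$. Write $V=V_R$ and $W=W_R$. Define a linear functional $J$ on homogeneous polynomials of degree $p$ in $v_1,\dots,v_p$ by
\[
J(v_1^{n_1}\cdots v_p^{n_p})=\Tr(\Gamma a_0V^{n_1}\partial a_1\cdots V^{n_p}\partial a_p).
\]
The operator is trace class by Lemma \ref{spectral estimates}(i). Indeed, if some $n_j=p$ it is a product of two Hilbert--Schmidt operators, and otherwise $V^{n_j}\partial a_j\in\Lc_{p/n_j}$ for each $j$.

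Theorem \ref{resolvent theorem} evaluates $R^{-p}J(v_1\cdots v_p)$, and we wish to evaluate $R^{-p}J(v_1^p)$. For $x,y\in\Xc$, \eqref{W commutator} gives
\[
\|x[W^2,a]y\|_1\leq\|xW[W,a]y\|_1+\|x[W,a]Wy\|_1\lesssim R^{p-1/2}.
\]
Since $(-1)^p\epsilon=-1$, Lemma \ref{cyclic symmetry} shows that $J(v_j^p)=J(v_1^p)+O(R^{p-1/2})$ for all $j$. So it suffices to estimate $J(f)$, where
\[
f=v_1\cdots v_p-\tfrac1p(v_1^p+\cdots+v_p^p).
\]
This polynomial vanishes, \emph{together with its gradient}, on the line $v_1=\cdots=v_p$. It therefore lies in the square of the ideal generated by $u_i=v_i-v_{i+1}$, with indices taken modulo $p$. Since $\sum_iu_i=0$, we may replace $u_i^2$ by $-\sum_{k\neq i}u_iu_k$. Thus $f$ is a linear combination of terms $v_1^{m_1}\cdots v_p^{m_p}u_iu_k$ with $i\neq k$ and $\sum_jm_j=p-2$.

Fix such a term. Put $y_j=\partial a_j$ for $j<p$, and $y_p=\partial a_p\,\Gamma a_0$. Arrange the word $V^{m_1}y_1\cdots V^{m_p}y_p$ around a circle, and replace $y_i$ and $y_k$ by $[V,y_i]$ and $[V,y_k]$. There are two arcs between these commutators. Cut each arc inside a power of $V$, in such a way that the total exponent of $V$ on that arc is divided equally. This produces two operators $Y_1$ and $Y_2$, each containing one commutator.

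On expanding its commutator, each $Y_l$ becomes a difference of two words. These have the same sequence of letters $y_j$, and each has total exponent $1+(p-2)/2=p/2$ in $V$, that is, total exponent $1$ in $W$. By Lemma \ref{moving weights}, both words are Hilbert--Schmidt, and
\[
\|Y_l\|_2\lesssim\max_j\|[W,y_j]\|_2.
\]
The four words making up $Y_1Y_2$ are thus trace class. They are rotations of the four words which define $J$ of our term, so this value of $J$ is $\Tr(Y_1Y_2)$. By the Cauchy--Schwarz inequality and \eqref{W commutator},
\[
|J(f)|\lesssim\max_j\|[W,y_j]\|_2^2\lesssim R^{p-1}+\sum_j\|[W,\partial a_j]\|_2^2.\qedhere
\]
\end{proof}

We can now prove the main theorem. For a cycle $c$ and $k\geq0$, let
\[
w_k=\sum_{j=1}^p\mu(k,C(a_j))^2\quad\text{if }p\geq2,\qquad w_k=0\quad\text{if }p=1.
\]
As always, the sum also runs over the elementary tensors of $c$. Note that $w_k=O(1/k)$.

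\begin{theorem}\label{character theorem}
Let $(\Ac,H,D)$ be a $p$-dimensional pre-spectral triple with the parity of $p$. Let $c\in\Ac^{\otimes(p+1)}$ be a Hochschild cycle, and put $A=\Omega(c)(1+D^*D)^{-p/2}$. Then for $1\leq m<n$,
\begin{equation}\label{main estimate}
\Big|\sum_{k=m}^{n-1}\lambda(k,A)-\Ch(c)\log\frac nm\Big|\lesssim1+\sum_{k=m}^{n-1}w_k.
\end{equation}
There is a bounded sequence $(t_k)$ such that, for every normalised trace $\varphi$ on $\Lc_{1,\infty}$,
\begin{equation}\label{defect}
\varphi(A)=\Ch(c)+\varphi(\diag\{t_kw_k\}).
\end{equation}
In particular, $\varphi(A)=\Ch(c)$ in each of the following cases:
\begin{enumerate}[{\rm (i)}]
\item $p=1$;
\item the triple is $\Lc_2$-regular;
\item the triple is $\Lc^0_{2,\infty}$-regular and $\varphi$ is continuous;
\item the triple is $\Jc$-regular and $\varphi$ vanishes on $\Jc^2$.
\end{enumerate}
The same statements hold with $DD^*$ in place of $D^*D$.
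\end{theorem}
\begin{proof}
Let $x=\Gamma a_0$, $y=\partial a_1\cdots\partial a_p$ and $L=n^{1/p}$. By Lemmas \ref{to the clone} and \ref{spectral estimates}(iii), for either choice of Laplacian,
\[
s_n(A)=\Tr(x\Lambda^{-p}P_Ly)+O(1).
\]
Consider the function
\[
g_L(t)=\frac p{\beta_p}\int_1^L\frac{R^{p-1}\,dR}{(R^2+t^2)^p}.
\]
If the integral were taken over $(0,\infty)$, the result would be $|t|^{-p}$. For $|t|\geq1$ the omitted ranges contribute $O(|t|^{-2p}+L^{-p})$. Moreover $g_L$ is uniformly bounded, and $g_L(t)\lesssim L^p\jp t^{-2p}$. Hence
\[
|g_L(T)-\Lambda^{-p}P_L|\lesssim\Lambda^{-p-1}+L^{-p}(1+\Lambda/L)^{-2p}.
\]
By Lemma \ref{spectral estimates}(i) with $r=2$, replacing $\Lambda^{-p}P_L$ by $g_L(T)$ changes the trace by $O(1)$. Thus
\[
s_n(A)=\frac p{\beta_p}\int_1^{n^{1/p}}R^{-p}\,\Tr(xW_R^2y)\,\frac{dR}R+O(1).
\]
Subtract the same identity for $m$, and apply Proposition \ref{quadratic} and Lemma \ref{interval estimate}. This proves \eqref{main estimate}.

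Next let $z_k=\lambda(k,A)-\Ch(c)/(k+1)$. By \eqref{main estimate}, $|\sum_{k\in K}z_k|\lesssim1+\sum_{k\in K}w_k$ for every finite interval $K$ of indices. Divide the indices into consecutive finite intervals $K$ with
\[
1\leq\sum_{k\in K}w_k\leq1+\sup_kw_k,
\]
followed, if the process stops, by an infinite interval on which $\sum w_k<1$. On each finite interval let $t_k$ be the constant $\sum_Kz_k/\sum_Kw_k$, and on the infinite one let $t_k=0$. Then $(t_k)$ is bounded. The partial sums of $z_k-t_kw_k$ vanish at the end of each finite interval, and are uniformly bounded in between. By \eqref{diagonal},
\[
A\sim\diag\Big\{\frac{\Ch(c)}{k+1}+t_kw_k\Big\},
\]
and Theorem \ref{trace facts} gives \eqref{defect}.

Case (i) is immediate. If the triple is $\Jc$-regular, then $\diag\{t_kw_k\}\in\Jc^2$. This gives (iv), of which (ii) and (iii) are special cases.
\end{proof}

The theorems of \cite{SZ,CLMSZ} do not require the parities to match, so we include the remaining, degenerate, case.

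\begin{proposition}\label{wrong parity}
Suppose that the parity of the triple is opposite to that of $p$. If $p$ is even, suppose also that the triple is $\Lc_{2-}$-regular. Then both sides of \eqref{formula} vanish, for every Hochschild cycle and every trace.
\end{proposition}
\begin{proof}
If $p$ is odd, the operators under the two traces anticommute with the gradings. If $p$ is even, then $F[F,a_0]\cdots[F,a_p]$ anticommutes with $F$, so $\Ch(c)=0$. Apply Lemma \ref{cyclic symmetry} with $\tau=\varphi$ and $Y=\Lambda^{-p}$. For $x,y\in\Xc$, the Leibniz rule and $\Lc_{2-}\cdot\Lc_{2,\infty}\subseteq\Lc_1$ show that $x[Y,a]y$ and $x[Y,\partial a]y$ are trace class. The first fact gives $J_2=-J_1$, and the second gives $J_2=J_1$. So $J_1=0$, and by Lemma \ref{to the clone} $J_1$ is the left side of \eqref{formula}.
\end{proof}

\begin{corollary}
Let $(\Ac,H,D)$ be a $p$-dimensional pre-spectral triple which is smooth, or which satisfies either condition of Proposition \ref{smooth implies regular}. Then \eqref{formula} holds for every Hochschild cycle and every normalised trace, and
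\[
\sum_{k<n}\lambda\big(k,\Omega(c)(1+D^*D)^{-p/2}\big)=\Ch(c)\log n+O(1).
\]
\end{corollary}
\begin{proof}
Combine Proposition \ref{smooth implies regular}, Theorem \ref{character theorem} and Proposition \ref{wrong parity}. For the eigenvalue sums use \eqref{main estimate}, or Theorem \ref{trace facts} in the degenerate case.
\end{proof}

\section{Model examples and optimality}\label{examples section}

\subsection{A tilted Dirac operator}
Let $D_\varepsilon$ be the operator \eqref{tilted} on $L_2(\mathbb T^3,\Cplx^2)$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$, and let $\Ac=C^\infty(\mathbb T^3)$. This is an odd $3$-dimensional spectral triple. With $u_j=e^{ix_j}$, its volume cycle is
\[
c=\sum_{\rho\in S_3}\sgn(\rho)\,(u_1u_2u_3)^{-1}\otimes u_{\rho(1)}\otimes u_{\rho(2)}\otimes u_{\rho(3)}.
\]

\begin{proposition}\label{weyl}
For $|\varepsilon|<1$ we have $\Ch(c)=16\pi i$, while for every normalised trace
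\[
\varphi\big(\Omega(c)(1+D_\varepsilon^2)^{-3/2}\big)=16\pi i\,\frac{3-\varepsilon^2}{3(1-\varepsilon^2)^2}.
\]
\end{proposition}
\begin{proof}
The operator $\Omega(c)$ is the antisymmetrised product of $\sigma_1$, $\sigma_2$ and $\sigma_3+\varepsilon$, which is $6i+2i\varepsilon\sigma_3$. On the Fourier mode $\xi\in\mathbb Z^3\setminus\{0\}$, put $t=\xi_3/|\xi|$. The eigenvalues of $D_\varepsilon$ on this mode are $\pm|\xi|(1\pm\varepsilon t)$. The eigenvectors do not depend on $\varepsilon$, and $\sigma_3$ has expectation $\pm t$ in them. By Lemma \ref{spectral estimates}(iii), the sum of the first $n$ eigenvalues of $\Omega(c)(1+D_\varepsilon^2)^{-3/2}$ is, up to $O(1)$,
\[
\sum_{0<|\xi|\leq n^{1/3}}\sum_\pm\frac{6i(1\pm\varepsilon t/3)}{|\xi|^3(1\pm\varepsilon t)^3}=16\pi i\log n\cdot\frac12\int_{-1}^1\frac{1+\varepsilon t/3}{(1+\varepsilon t)^3}\,dt+O(1).
\]
The average on the right equals $\frac13(1-\varepsilon^2)^{-1}+\frac23(1-\varepsilon^2)^{-2}$, which proves the second assertion. The kernel and the phase of $D_\varepsilon$ are independent of $\varepsilon$, and hence so is $\Ch(c)$. At $\varepsilon=0$ the triple is smooth, so \eqref{formula} gives $\Ch(c)=16\pi i$.
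\end{proof}

\subsection{Optimality of the regularity condition}
The next theorem is the converse of Theorem \ref{character theorem}(iv). Its examples are self-adjoint and unital.

\begin{theorem}\label{optimality}
Let $p\geq2$, let $\Jc\subseteq\Lc_{2,\infty}$ be an ideal, and let $\varphi$ be a normalised trace which does not vanish on $\Jc^2$. Then there are a unital, $\Jc$-regular, $p$-dimensional spectral triple with the parity of $p$, and a Hochschild cycle $c$, such that
\[
\Ch(c)=0\neq\varphi\big(\Omega(c)(1+D^2)^{-p/2}\big).
\]
\end{theorem}
\begin{proof}
We begin with a finite-dimensional construction. Let $e_\pm$ be the standard eigenvectors of $\sigma_3$. For $j=1,2$ put
\[
K_j=\Cplx^2\otimes\Cplx^2,\quad S_j=\sigma_1\otimes\diag(j,2j),\quad\xi_j=e_+\otimes(1,1),\quad\zeta_j=e_+\otimes(-1,1).
\]
For $3\leq j\leq p$ put $K_j=\Cplx^2$ and $S_j=\sigma_1$. Let $(\xi_j,\zeta_j)$ be $(e_-,e_+)$ if $j$ is odd, and $(e_+,e_-)$ if $j$ is even. On $K=\bigoplus_jK_j$ let
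\[
S=\bigoplus_jS_j,\qquad b_j=\langle\,\cdot\,,\zeta_{j+1}\rangle\xi_j,
\]
with indices modulo $p$. Every $\xi_j$ is orthogonal to every $\zeta_i$, so $b_ib_j=0$ for all $i,j$. If $p$ is even, let $\gamma$ act as $\sigma_3$ on the first factor of each $K_j$. Then $\gamma$ anticommutes with $S$, and commutes with each $b_j$ since $\xi_j$ and $\zeta_{j+1}$ have the same degree. If $p$ is odd, let $\gamma=1$.

Choose a positive $A\in\Jc^2$ with $\varphi(A)\neq0$. It has infinite rank, so we may assume that it is an injective operator on $\ell_2$. On $H=K\otimes\ell_2$ let
\[
D=S\otimes A^{-1/p},\qquad a_j=b_j\otimes A^{1/p},
\]
and let $\Ac$ be the unital $*$-algebra generated by the $a_j$. Each $a_j$ and $a_j^*$ preserves $\dom(D)$ and has bounded commutator with $D$. In particular $\partial a_j=y_j\otimes1$, where $y_j=[S,b_j]$. The operator $(1+D^2)^{-p/4}$ itself lies in $\Jc$, so the triple is $p$-dimensional and $\Jc$-regular. Put
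\[
c=\sum_{i=0}^{p-1}(-1)^{i(p-1)}\,1\otimes a_{i+1}\otimes\cdots\otimes a_p\otimes a_1\otimes\cdots\otimes a_i.
\]
In $bc$ the inner terms vanish because $a_ia_j=0$, and the outer terms cancel by cyclic symmetry. So $c$ is a cycle. As $D$ is self-adjoint and invertible, $F$ commutes with $\pi(1)$, and hence $\Ch(c)=0$.

Let $h(t)=|t|^{-p}$. Since $(1+D^2)^{-p/2}-h(S)\otimes A$ is trace class and $\gamma y_j=(-1)^{p-1}y_j\gamma$, we obtain
\[
\varphi\big(\Omega(c)(1+D^2)^{-p/2}\big)=\Sigma\,\varphi(A),\qquad\Sigma=\sum_{i=0}^{p-1}\tr\big(\gamma y_1\cdots y_i\,h(S)\,y_{i+1}\cdots y_p\big).
\]
It remains to see that $\Sigma\neq0$. Put $m_j(f)=\langle f(S_j)\xi_j,\zeta_j\rangle$, and expand each $y_j=Sb_j-b_jS$. Every resulting term of $\Sigma$ has the form $\pm\prod_jm_j(t^{n_j}h^{\delta_j})$. Here $n_j\in\{0,1,2\}$ and $\sum_jn_j=p$, while one $\delta_j$ is $1$ and the others are $0$.

For $j\geq3$, the functional $m_j$ vanishes on even functions, and $m_j(t)=m_j(th)=1$. For $j=1,2$ it vanishes on odd functions, and $m_j(f)=f(2j)-f(j)$ for even $f$; in particular $m_j(1)=0$. So a nonzero term has $n_j=1$ for $j\geq3$ and $\{n_1,n_2\}=\{0,2\}$, and $h$ must occur at the index with $n_j=0$. Each of the two possibilities arises from exactly one term. Therefore
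\[
\Sigma=\pm m_1(h)m_2(t^2)\pm m_1(t^2)m_2(h)=(2^{-p}-1)(\pm12\pm3\cdot2^{-p})\neq0.\qedhere
\]
\end{proof}

\begin{corollary}
Let $p\geq2$, and let $\Jc\subseteq\Lc_{2,\infty}$ be an ideal. Formula \eqref{formula} holds for all $\Jc$-regular $p$-dimensional pre-spectral triples with the parity of $p$, all Hochschild cycles and all normalised traces, if and only if $\Jc\subseteq\Lc_2$.
\end{corollary}
\begin{proof}
Sufficiency is Theorem \ref{character theorem}(ii). If $\Jc\not\subseteq\Lc_2$, then $\Jc^2$ contains a positive $A$ with $s_n(A)$ unbounded. By Theorem \ref{trace facts}, some trace does not vanish on $A$. The normalised traces span the space of all traces, so one of them does not vanish on $A$. Now apply Theorem \ref{optimality}.
\end{proof}

\section*{Appendices}
\appendix

\section{Proof of Theorem \ref{resolvent theorem} for $p=1$}\label{appendix one}

Here $\Gamma=1$, and the cycle condition reads $\sum[a_0,a_1]=0$. Let $\nu=\sum\nu_{a_0,a_1}$. We have $\nu_{a_0,\partial a_1}=(t-s)\nu_{a_0,a_1}$ and $\nu_{\partial a_0,\partial a_1}=-(t-s)^2\nu_{a_0,a_1}$. So by \eqref{measures},
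\begin{equation}\label{mass}
\int_{\ell\leq L}(1+|t-s|^2)\,d|\nu|\lesssim L.
\end{equation}
Since $[F,a]\in\Lc_2$, we have the absolutely convergent integrals
\[
\Ch(c)=\int(\sgn t-\sgn s)\,d\nu,\qquad R\,\Tr(a_0Q_R\partial a_1)=\int\frac{R(t-s)}{R^2+t^2}\,d\nu.
\]
If $f$ is bounded with compact support and $L$ is large, then
\[
\int(f(s)-f(t))\,d\nu=\Tr\Big(f(T)\sum[a_0,a_1]P_L\Big)=0.
\]
Fix $R$, and apply this to $f(t)=(\frac\pi2\sgn t-\arctan(t/R))\chi(t/L')$. Uniformly in $L'\geq1$ we have $|f(t)|\leq C_R\jp t^{-1}$, and $|f'(t)|\leq C_R\jp t^{-2}$ for $t\neq0$. Considering equal and opposite signs separately, we get $|f(s)-f(t)|\leq C_R'(1+|t-s|)\ell^{-2}$. This bound is $|\nu|$-integrable by \eqref{mass}. Letting $L'\to\infty$, we obtain
\[
\frac\pi2\Ch(c)=\int\big(\arctan(t/R)-\arctan(s/R)\big)\,d\nu.
\]
Finally,
\[
\Big|\arctan\frac tR-\arctan\frac sR-\frac{R(t-s)}{R^2+t^2}\Big|\lesssim\frac{|t-s|^2}{R^2}\Big(1+\frac\ell R\Big)^{-2}.
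\]
This follows from Taylor's formula, unless $s$ and $t$ have opposite signs and both exceed $R$ in modulus. In that case it follows from $|t-s|\geq\ell$. By \eqref{mass}, the right side has $|\nu|$-integral $O(1/R)$. As $\beta_1=\pi/2$, the theorem follows.\qed

\section{Proofs of Lemmas \ref{moving weights} and \ref{interval estimate}}\label{appendix two}

\begin{proof}[Proof of Lemma \ref{moving weights}]
Let $\delta=\max_j\|[W,y_j]\|_2$. The operator $W$ is injective, with $0\leq W\leq1$. For real $\tau$, the function $u\mapsto u^{1+i\tau}$ has Lipschitz constant $|1+i\tau|$ on $[0,1]$. So \eqref{measures} gives
\begin{equation}\label{imaginary powers}
\|[W^{1+i\tau},y_j]\|_2\leq(1+|\tau|)\delta.
\end{equation}
Fix a finite rank operator $B$ with $\|B\|_2\leq1$. For $z\in\Cplx^{k+1}$ with $\Re z_j\geq0$ and $\sum_jz_j=1$, put
\[
G(z)=\exp\Big(\sum_jz_j^2\Big)\,\Tr\big(B(W^{z_0}y_1W^{z_1}\cdots y_kW^{z_k}-y_1\cdots y_kW)\big).
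\]
This function is bounded and continuous.

Suppose first that only one $z_j$ has nonzero real part. Move the factor $W^{z_j}$ to the left end of the word and then to the right end, merging it with the unitary powers of $W$ which it meets. It arrives as $W$. By \eqref{imaginary powers}, each of the at most $2k$ moves costs $\lesssim(1+\sum_i|\Im z_i|)\delta$ in $\Lc_2$. The exponential factor absorbs this growth, so $|G(z)|\lesssim\delta$.

If $z_i$ and $z_j$ both have positive real part, replace them by $z_i+\zeta$ and $z_j-\zeta$. This gives a bounded analytic function of $\zeta$ on the strip $-\Re z_i<\Re\zeta<\Re z_j$. On its boundary, fewer coordinates have nonzero real part. By the three lines theorem and induction, $|G(z)|\lesssim\delta$ for all $z$. Take $z=\theta$, and then the supremum over $B$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{interval estimate}]
Put $x=\partial a$, $C=C(a)$, $L_1=m^{1/p}$ and $L_2=n^{1/p}$. Define the positive measure
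\[
d\rho=\big|\jp s^{-p/2}-\jp t^{-p/2}\big|^2\,d\nu_{x,x^*}.
\]
By \eqref{measures}, $\rho(2^k\leq\ell<2^{k+1})\lesssim1$ for all $k\geq0$.

We have $W_R=w(\Lambda)$, where $w(u)=R^p(R^2-1+u^2)^{-p/2}$. For $1\leq u\leq v$ we have $w(u)\leq\min\{1,(R/u)^p\}$ and $w(v)/w(u)\geq(u/v)^p$. Hence
\[
0\leq w(u)-w(v)\leq2w(u)u^{p/2}(u^{-p/2}-v^{-p/2}),
\]
and so
\[
R^{-p}\|[W_R,x]\|_2^2\leq4\int\min\{\ell/R,R/\ell\}^p\,d\rho.
\]
Integrate over $L_1\leq R\leq L_2$ against $dR/R$. The resulting weight is bounded. It is $\lesssim(\ell/L_1)^p$ for $\ell\leq L_1$, and $\lesssim(L_2/\ell)^p$ for $\ell>L_2$. The integral in the lemma is therefore $\lesssim1+\rho(L_1<\ell\leq L_2)$. Moreover
\[
\rho(L_1<\ell\leq L_2)=\|C'\|_2^2,\qquad C'=P_{L_1}^\perp CP_{L_1}^\perp-P_{L_2}^\perp CP_{L_2}^\perp.
\]

Clearly $\|C'\|_\infty\lesssim L_1^{-p/2}=m^{-1/2}$. By Lemma \ref{spectral estimates}(ii),
\[
\|CP_L\|_{4/3}\leq\|x\Lambda^{-p/2}P_L\|_{4/3}+\|P_L\Lambda^{-p/2}x\|_{4/3}+L^{-p/2}\|xP_L\|_{4/3}\lesssim L^{p/4},
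\]
and the same bound holds for $P_LC$. Since $C'=P_{L_1}^\perp(P_{L_2}C+P_{L_2}^\perp CP_{L_2})P_{L_1}^\perp$, it follows that $\mu(k,C')\lesssim n^{1/4}(k+1)^{-3/4}$.

The map $C\mapsto C'$ is idempotent, and symmetric for the trace pairing. So
\[
\|C'\|_2^2=\Tr(C'^*C)\leq\sum_{k\geq0}\mu(k,C')\mu(k,C).
\]
As $\mu(k,C)\lesssim(k+1)^{-1/2}$, our two bounds on $C'$ show that the terms with $k<m$ and with $k\geq n$ contribute $O(1)$. The Cauchy--Schwarz inequality on the remaining terms gives
\[
\|C'\|_2^2\leq O(1)+\|C'\|_2\Big(\sum_{k=m}^{n-1}\mu(k,C)^2\Big)^{1/2}.
\]
Hence $\|C'\|_2^2\lesssim1+\sum_{k=m}^{n-1}\mu(k,C)^2$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} M.-T. Benameur and T. Fack, Type II non-commutative geometry. I. Dixmier trace in von Neumann algebras, \emph{Adv. Math.} 199 (2006), 29--87.

\bibitem{CGRS} A. Carey, V. Gayral, A. Rennie and F. Sukochev, Index theory for locally compact noncommutative geometries, \emph{Mem. Amer. Math. Soc.} 231 (2014).

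\bibitem{CPRS} A. Carey, J. Phillips, A. Rennie and F. Sukochev, The Hochschild class of the Chern character for semifinite spectral triples, \emph{J. Funct. Anal.} 213 (2004), 111--153.

\bibitem{CR} A. Carey and A. Rennie, The non-unital version of Connes' theorem on the Hochschild class of the Chern character, arXiv:1803.02600.

\bibitem{CRSZ} A. Carey, A. Rennie, F. Sukochev and D. Zanin, Universal measurability and the Hochschild class of the Chern character, \emph{J. Spectr. Theory} 6 (2016), 1--41.

\bibitem{Connes} A. Connes, \emph{Noncommutative Geometry}, Academic Press, 1994.

\bibitem{CLMSZ} A. Connes, G. Levitina, E. McDonald, F. Sukochev and D. Zanin, Noncommutative geometry for symmetric non-self-adjoint operators, arXiv:1808.01772.

\bibitem{CM} A. Connes and H. Moscovici, Transgression and the Chern character of finite-dimensional K-cycles, \emph{Comm. Math. Phys.} 155 (1993), 103--122.

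\bibitem{GVF} J. Gracia-Bond\'ia, J. V\'arilly and H. Figueroa, \emph{Elements of Noncommutative Geometry}, Birkh\"auser, 2001.

\bibitem{Higson} N. Higson, The residue index theorem of Connes and Moscovici, \emph{Clay Math. Proc.} 6 (2006), 71--126.

\bibitem{Hilsum} M. Hilsum, Bordism invariance in $KK$-theory, \emph{Math. Scand.} 107 (2010), 73--89.

\bibitem{KLPS} N. Kalton, S. Lord, D. Potapov and F. Sukochev, Traces of compact operators and the noncommutative residue, \emph{Adv. Math.} 235 (2013), 1--55.

\bibitem{LSZ} S. Lord, F. Sukochev and D. Zanin, \emph{Singular Traces: Theory and Applications}, De Gruyter, 2013.

\bibitem{SZ} F. Sukochev and D. Zanin, The Connes character formula for locally compact spectral triples, arXiv:1803.01551.

\end{thebibliography}

\end{document}
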